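# Throwing a sofa through the window in near-cubic time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Halperin, Sharir and Yehuda decide, in time slightly above $n^4$, whether a convex polytope with $n$ edges can pass through a rectangular window by a rigid motion. They conjecture that the free configuration space can have complexity $\Omega(n^4)$. We give a randomized algorithm for the exact decision problem that runs in time $n^{3+o(1)}$ on inputs with $O(\log n)$-bit coordinates. We also prove their conjecture, using such inputs. The new algorithm is therefore polynomially faster, in the worst case, than any algorithm that constructs the free space.

## 1. Introduction

Let $K\subset\mathbb R^3$ be a convex polytope with nonempty interior and $n$ edges. A planar wall has an $a\times b$ rectangular window. We say that $K$ *passes* if a continuous rigid motion takes it from one side of the wall to the other while its interior avoids the wall.

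**Previous results.** Halperin, Sharir and Yehuda [HSY] proved the following in the real-RAM model.

- Whether $K$ passes by translations alone, in some orientation, can be decided in time $O(n^{8/3}\operatorname{polylog} n)$.
- Whether $K$ passes by a general motion can be decided in time $O(n^3\lambda_q(n)\log n)$, where $\lambda_q(n)\ge n$ is a Davenport–Schinzel function.

I know of no faster algorithm for general motions, even for small integer coordinates. In their concluding section, [HSY] conjecture an $\Omega(n^4)$ lower bound on the complexity of the free space.

**New results.**

**Theorem 1.** *Suppose $a$, $b$ and the vertex coordinates of $K$ are integers of at most $L$ bits. A randomized algorithm decides whether $K$ passes, with error probability at most $1/n$, in*
$$n^3\,2^{O(\sqrt{L\log L})}$$
*bit operations. This is $n^{3+o(1)}$ whenever $L=o(\log^2 n/\log\log n)$. No general position is assumed.*

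**Theorem 2.** *There are instances with $L=O(\log n)$ whose free configuration space has $\Omega(n^4)$ faces.*

**Theorem 3.** *If $K$ passes, but not by translations alone, then it passes by a translational motion, followed by a motion during which it touches all four sides of the window, followed by another translational motion.*

Theorem 1 concerns the decision problem and depends on $L$. For arbitrary real inputs, the bound of [HSY] remains the best I know.

**Method.** Theorem 3 reduces the problem to connectivity on the surface of four-contact placements. This surface is divided into $O(n^4)$ patches, according to the edges of $K$ that touch the window. We find $n^{3+o(1)}$ exceptional patches and show that the others fit together in strips. We then jump along the strips without visiting their patches.

The proof borrows several ideas:

- backward analysis (Clarkson–Shor, Seidel);
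- Yomdin's use of short semialgebraic paths to control near-critical values;
- Pugh's skip lists;
- the bundling of parallel strands in algorithms for normal curves (Agol–Hass–Thurston, Erickson–Nayyeri).

**Conventions.** A set is *simple* if it is defined by a first-order formula over $\mathbb R$ of bounded size and degree, with $O(L)$-bit integer coefficients. We use these standard facts [BCR, BPR].

- Components and sample points of a simple set are simple and computable in time $L^{O(1)}$. So are triangulations, with smooth open simplices, of a compact simple set.
- Nonzero elements of a finite simple subset of $\mathbb R$ have absolute value at least $2^{-O(L)}$.
- Two points of a connected simple set are joined in it by a semialgebraic path of bounded complexity.

Note that $\log n=O(L)$. The notation $\tilde O$ hides factors $L^{O(1)}$, and $\Lambda$ stands for $2^{O(\sqrt{L\log L})}$. "With high probability" means with failure probability at most $n^{-c}$, for any desired constant $c$.

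## 2. Motions that touch all four sides

Keep $K$ fixed and move the window. A *configuration* is a point $\xi=(R,t)$ of $X=SO(3)\times\mathbb R\subset\mathbb R^{10}$. Here $R=(u,v,w)$ is an orthonormal frame, the wall is $\Pi=\{x:w\cdot x=t\}$, and the window has length $a$ in direction $u$ and length $b$ in direction $v$. Call $\xi$ *inner* if $\Pi$ meets the interior of $K$.

Let $f_u$ and $f_v$ be the widths of $K\cap\Pi$ in directions $u$ and $v$. They are concave in $t$, upper semicontinuous, and continuous at inner configurations. Put
$$I_u(R)=\{t:(R,t)\text{ inner},\ f_u>a\},\qquad I_v(R)=\{t:(R,t)\text{ inner},\ f_v>b\}.$$
These are open intervals, and membership in them is an open condition on $(R,t)$. A configuration is *free* if $t\notin I_u\cup I_v$. A free configuration is *high* if no point of $I_u\cup I_v$ lies above $t$, and *low* if none lies below. Both conditions are closed.

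Over a free configuration, the admissible positions of the window within a large disc of $\Pi$ form a nonempty compact convex set. Forgetting the position therefore preserves connectivity. Hence **$K$ passes if and only if a free path joins a high configuration to a low one.**

Let $A=\{R:I_u(R)=\emptyset\}$ and $B=\{R:I_v(R)=\emptyset\}$. These sets are closed. Translations suffice exactly when $A\cap B\neq\emptyset$, so Theorem 3 follows from the next statement.

**Proposition 4.** *Suppose $K$ passes and $A\cap B=\emptyset$. Then there is a path from a high configuration over $A$ to a low configuration over $B$ whose interior points are inner and satisfy $f_u=a$ and $f_v=b$.*

*Proof.* Take a free path from high to low whose interior points are neither high nor low. At each interior point, one of the two intervals lies above $t$ and the other below. By openness, their order is constant, and one end of the path lies over $A$ and the other over $B$. This gives a path $\gamma$ in $SO(3)$ from $A$ to $B$ along which the intervals are disjoint.

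Outside $A\cup B$, the endpoints of both intervals are continuous in $R$. Openness prevents an interval from suddenly shrinking. For the other direction, let $t_0\in I_u(R)$, and let $t$ be a limit of points of $I_u(R_k)$ with $R_k\to R$. Concavity gives $f_u(R,\cdot)>a$ strictly between $t_0$ and $t$.

Let $Z$ consist of $A$, $B$, and the frames at which the two intervals are disjoint and share an endpoint. This set is closed. On each component of its complement, the intervals either always overlap or are always strictly separated, in a fixed order. We claim that some component of $Z$ meets both $A$ and $B$.

Suppose not, and lift everything to the unit quaternions $S^3$. Right multiplication by $\mathbf i$ and $\mathbf j$ acts as
$$(u,v,w)\mapsto(u,-v,-w),\qquad (u,v,w)\mapsto(-u,v,-w).$$
Both maps preserve $A$, $B$ and $Z$, and both reverse the order of the intervals.

Every component of the lift of $A$ is invariant under $\mathbf i$. To see this, let $R\in A$ and project $K$ along $v$. A longest chord parallel to $u$ has parallel supporting lines at its ends. So $K$ lies in a slab with unit normal $x\perp v$ and width at most $a\,(x\cdot u)$. Staying in $A$, we can rotate about $v$ until $u=x$, and then make a half-turn about $u$. Similarly, every component of the lift of $B$ is invariant under $\mathbf j$.

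Since $S^3$ is simply connected, the adjacency graph of the components of $Z$ and of its complement is a finite tree. The group $\langle\mathbf i,\mathbf j\rangle$ preserves the bipartition of this tree, so it fixes a central node. The node containing the start of $\gamma$ is fixed by $\mathbf i$, and hence so is its whole path to the central node. The same holds for the end of $\gamma$ and $\mathbf j$.

Thus every node between these two distinct nodes is fixed by $\mathbf i$ or by $\mathbf j$. One of them is a component of the complement of $Z$. The path $\gamma$ must visit it, so the intervals are separated there in a fixed order. Then neither $\mathbf i$ nor $\mathbf j$ can fix it. This contradiction proves the claim.

Take a semialgebraic path in $Z$ from $A$ to $B$ whose interior avoids $A\cup B$. After applying $\mathbf i$ if necessary, $\sup I_v=\inf I_u$ on its interior. Let $t$ be this common value, extended continuously to the two ends. The resulting path has the required properties. ∎

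## 3. Cells and boxes

Number the *sides* $1,2,3,4$ according to the directions $u,-u,v,-v$. Let $e$ be an edge of $K$, oriented from $P$ to $P'$, and put $d=P'-P$. Order the outer normals $N,N'$ of its two facets so that $N\times N'$ is a positive multiple of $d$. The *cell* of $e$ for side 1 is
$$C=\{w\cdot P\le t\le w\cdot P',\quad v\cdot N\le 0\le v\cdot N'\}.$$
At a point of $C$ with $w\cdot d\ne0$, the point $e\cap\Pi$ maximizes $u$ on $K\cap\Pi$.

The cell has five *walls*:

- two *V-walls*, where $\Pi$ contains $P$ or $P'$;
- two *F-walls*, where $v\cdot N=0$ or $v\cdot N'=0$;
- one *H-wall*, $C\cap\{u\cdot d=0\}$.

The first four are its *bounding walls*. For sides 2, 3 and 4, replace $(u,v)$ by $(-u,-v)$, $(v,-u)$ and $(-v,u)$. The cells of each side cover the configurations at which $\Pi$ meets $K$.

A *$u$-pair* $\alpha$ consists of a cell for side 1 and a cell for side 2. Their intersection is denoted $U_\alpha$. A *$v$-pair* $\beta$ is defined in the same way from sides 3 and 4. The *box* $q=(\alpha,\beta)$ is the set $U_\alpha\cap U_\beta$. Every definition and statement about $u$ also applies with $u$ and $v$ exchanged.

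Let $d_i$ be the edge vector for side $i$, and let $P_i$ be the intersection of the edge's line with $\Pi$. Where $w\cdot d_1$ and $w\cdot d_2$ are nonzero, put
$$f_\alpha=u\cdot(P_1-P_2),\qquad p_i=\frac{u\cdot d_i}{w\cdot d_i},\qquad
s_\alpha=\partial_tf_\alpha=p_1-p_2=\frac{-\,v\cdot(d_1\times d_2)}{(w\cdot d_1)(w\cdot d_2)}.$$
On $U_\alpha$ we have $f_\alpha=f_u$, and the *slope* $s_\alpha$ is a supergradient of the concave function $f_u(R,\cdot)$. Consequently:

> $(*)$ For each $R$, at most one $t$ has $f_u=a$ with positive slope, and at most one has $f_u=a$ with negative slope.

Every inner configuration lies in a box whose two slopes are the right derivatives of $f_u$ and $f_v$: take a box containing $(R,t')$ for a sequence $t'\downarrow t$. The same holds for left derivatives.

Let $M_\alpha$ be the closure of $U_\alpha\cap\{f_\alpha=a\}$, and put
$$\Sigma_q=M_\alpha\cap M_\beta,\qquad \Sigma=\bigcup_q\Sigma_q .$$
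The set $\Sigma$ is closed and free, and it contains the path of Proposition 4.

**Lemma 5 (general position).** *With high probability, and keeping $O(L)$-bit data, we can replace the input by an equivalent one with the following properties.*

1. *$K\subset[-1,1]^3$ is simplicial, and no edge is parallel to a facet that does not contain it.*
2. *The number $a$ is a regular value of each $f_\alpha$ and of its restriction to each wall hypersurface. The set $\{|P_1-P_2|=a\}$ has dimension at most 3.*
3. *Let $Y$ be the zero set of one or two functions chosen from the wall functions of all sides, $s_\alpha$, and $v\cdot(P_1-P_2)$. Imposing $f_\alpha=a$ lowers the dimension of $Y$.*

*The same holds for $b$ and the $v$-pairs.*

*Proof.* Let $\mathcal F_\lambda$ be the free set for the window $\lambda a\times\lambda b$. It is a finite union of closed pieces, each a simple family in $\lambda$. For each box, take the closure of the part where $f_\alpha\le\lambda a$ and $f_\beta\le\lambda b$. Add the non-inner configurations, split according to a triangulation of the normal fan of $K$.

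By Hardt's triviality theorem [BCR], each pair of pieces is topologically constant in $\lambda$ between the points of a finite simple set. So all pairs are constant on $(1,1+\delta]$ for some $\delta=2^{-O(L)}$. A passage at $1+\delta$ gives a chain of intersecting components of pieces, and this chain persists throughout the interval. Since $\mathcal F_1=\bigcap_{\lambda>1}\mathcal F_\lambda$ and $t$ may be bounded, compactness gives a passage at $\lambda=1$.

Put the origin inside $K$. Randomly perturb the vertices of $(1+\delta/4)K$ on a grid of mesh $2^{-O(L)}$, obtaining $K'$ with $K\subset K'\subset(1+\delta/2)K$. Multiply $a$ and $b$ by random grid numbers in $[1+\delta/2,1+\delta]$. By monotonicity and the previous paragraph, the answer is unchanged.

Properties 1–3 exclude only polynomially many algebraic coincidences of bounded degree, by Sard's theorem in the case of regular values. Finally, rescale. ∎

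Call a configuration *singular* if $\Pi$ supports $K$, or if it lies on two walls of one cell. All other configurations in boxes are *ordinary*. At an ordinary point of a box, no edge of the box is parallel to $\Pi$.

**Lemma 6.** *After $\tilde O(n^3)$ preprocessing, the following hold.*

*(a) Each configuration lies in $O(1)$ boxes, and they can be found in time $\tilde O(1)$. For each side, an ordinary configuration lies either in the interior of a single cell, or in exactly two cells that are locally the two sides of a common bounding wall.*

*(b) A simple set of dimension $k$ meets $O(n^k)$ boxes, and the singular configurations meet $O(n^3)$ boxes. These boxes can be listed in time $\tilde O(n^k)$ and $\tilde O(n^3)$, respectively.*

*(c) Given $m$ boxes, all intersecting pairs of boxes with a member among them can be listed in time $\tilde O(m+n^3)$.*

*Proof.* (a) For sides 1 and 2, project along $v$. The plane $\Pi$ becomes a line, which meets $O(1)$ sides of the projected polygon. Each of these is the image of an edge or a triangle. At an ordinary configuration, the line crosses the boundary inside the image of one edge, at a vertex between two such images, or in the image of a triangle whose vertices it avoids. These cases give one cell, a V-wall and an F-wall, respectively.

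To locate the crossings, store the silhouette for every face of the arrangement of the great circles $N^\perp$, and use binary search.

(b) Decompose the set into $O(1)$ connected analytic cells. Choose a point in each, and recurse on its intersection with every wall hypersurface that does not contain it. The dimension drops at each step, so this gives $O(n^k)$ points. Every nonempty subset defined by weak inequalities on wall functions contains one of them. Now apply (a).

The intersections of two walls of one cell are $O(n)$ sets of dimension at most 2. For supporting planes, membership in a box is given by weak inequalities on the $O(n)$ functions $w\cdot d$, $u\cdot N$ and $v\cdot N$. Apply the same sampling to these functions on $SO(3)$.

(c) If $q\cap q'$ contains a singular point, it contains one of the points just chosen. Otherwise, intersect $q$ with its walls that separate it from $q'$ at a common point. By (a), $q'$ meets this set in an open and closed subset. So it suffices to locate one point from each component of each intersection of $q$ with some of its walls. ∎

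## 4. Finding dominated cells

A *test* is a function $w\cdot P-t$ with $P\in[-2,2]^3$, or a function $u\cdot N$, $v\cdot N$ or $w\cdot N$ with $1\le|N|\le2$. All tests are linear forms on $\mathbb R^{10}$, and will have $O(L)$-bit rational coefficients.

**Lemma 7.** *For each side we can construct, with high probability in time $\tilde O(n^2)$, a family of $O(\log n)$ search procedures and a set $\Gamma(C)$ of $\tilde O(1)$ tests for each cell $C$. They have the following property. For every $C$, one of the procedures outputs $C$ on each interior point of $C$ at which no test in $\Gamma(C)$ vanishes. It does so by evaluating the signs of $\tilde O(1)$ tests, all in $\Gamma(C)$.*

*Proof.* Consider side 1. Let $E$ be the set of edges not yet served by a procedure. Draw $O(n\log n)$ facets independently, each time choosing a uniform edge of $E$ and then one of its two facets. With high probability, both facets of every edge of $E$ appear. Let $K_i$ be the intersection of $[-2,2]^3$ with the first $i$ facet halfspaces.

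The procedure follows the edge of $K_i$ that contains the $u$-maximum of $K_i\cap\Pi$. For $K_0$ this takes $O(1)$ tests. From the current edge, skip to the first halfspace that cuts it. One test tells whether the maximum survives. If it does not, the new maximum is one of the two points where $\Pi$ crosses the boundary of the new facet. The sign of $v\cdot N$, for the facet normal $N$, tells which one.

To find that crossing, examine every $2^j$-th vertex of the facet, for decreasing $j$. While these vertices lie on one side of $\Pi$, keep the nearest one; both crossings lie in the two gaps beside it. Once both signs appear, bisect the gap with the desired sign change. Every test involves vertices within $O(1)$ positions of the answer in the current subsequence.

Charge each test to the edge being left or being found. Over all inputs, each edge in the history of the $K_i$ is charged $O(\log n)$ distinct tests. At the end, output the cell of the edge of $K$ contained in the current edge.

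Suppose a generic input lies in a cell of $e\in E$. Then $e\cap\Pi$ is the unique maximum subject to the two facet halfspaces at $e$. Hence every visited edge either contains $e$ or is cut by one of these two halfspaces. Call such an edge *relevant* to $e$.

An edge of $K_i$ is determined by at most four samples, so it is new at step $i$ with probability at most $4/i$. In particular, $O(i)$ edges are created in the first $i$ steps, in expectation. Let $D_i$ be the expected number of edges cut at step $i+1$. Then $\sum_{j<i}D_j=O(i)$. For a uniform $e\in E$, partial summation bounds the expected number of distinct relevant edges by
$$12+\sum_{i\ge1}\frac4i\,(1+2D_i)=O(\log n).$$
By Markov's inequality, in expectation at least half the edges of $E$ have $O(\log n)$ relevant edges. These edges are now served: for their cells, let $\Gamma(C)$ consist of the tests charged to relevant edges. Repeat $O(\log n)$ times. ∎

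Fix $\epsilon=2^{-cL}$, with $c$ a sufficiently large constant. To each cell attach the continuous field of quadratic forms
$$Q_C=\sum_{g\in\Gamma(C)}\frac{(dg)^2}{g^2+\epsilon^2}.$$
Write $Q_1,\dots,Q_4$ for the forms of a box.

The next lemma is where the factor $n^{1-o(1)}$ is saved. Any side may play the role of side 4.

**Lemma 8.** *Let $C_1,C_2,C_3$ be cells for sides $1,2,3$, and let $S\subset X$ be a simple smooth manifold. In time $\Lambda$ we can compute a list that, with high probability, contains every cell $C_4$ with the following two properties:*

- *the box of $C_1,\dots,C_4$ has no singular point;*
- *the box contains a point $\xi\in S$ such that*
$$Q_4\le 9\,(Q_1+Q_2+Q_3)\quad\text{on }T_\xi S.\tag{1}$$

*Proof.* Fix such a cell $C_4$ and point $\xi$. Below, to *guess* means to try all possibilities. Guess the procedure that serves $C_4$. Always stop it after $\tilde O(1)$ tests, and break ties arbitrarily.

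*Step 1: a random shift.* Let $\sigma(R,t)=(\rho R,t+\tau)$, where $\tau$ and the Cayley parameters of the rotation $\rho$ are uniform on a fine grid in $[-\epsilon,\epsilon]$. This is an affine map of $\mathbb R^{10}$ within $O(\epsilon)$ of the identity.

The box is compact, simple and has no singular point. So, for large $c$, all but at most one of the bounding wall functions of $C_4$ are much larger than $\epsilon$ at $\xi$. On $X$, every test has bounded second derivatives, and has gradient $\Omega(1)$ near its zero set. Therefore, with probability at least $1/3$, the point $\sigma\xi$ is interior to $C_4$ and
$$|g(\sigma\xi)|\ge (|g(\xi)|+\epsilon)/L^{O(1)}\qquad\text{for all }g\in\Gamma(C_4).$$
Try $O(\log n)$ independent shifts, and consider one that succeeds.

*Step 2: coordinates.* Divide each $g\in\Gamma(C_1)\cup\Gamma(C_2)\cup\Gamma(C_3)$ by a power of two within a factor 2 of $|g(\xi)|+\epsilon$. Add the ten coordinate functions of $\mathbb R^{10}$ to this family. Choose from the family a basis $x=(x_1,\dots,x_{10})$ of maximum absolute determinant.

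By Cramer's rule, every member of the family is a combination of the $x_j$ with coefficients of absolute value at most 1. Hence, at $\xi$,
$$Q_1+Q_2+Q_3+|d\xi|^2\le L^{O(1)}|dx|^2.$$
Together with (1) and Step 1, this gives a number $\kappa=L^{O(1)}$ such that
$$|d(g\circ\sigma)|\le\kappa\,|g(\sigma\xi)|\,|dx|\quad\text{on }T_\xi S,\qquad\text{for all }g\in\Gamma(C_4).\tag{2}$$
Guess $x$. Since $|x(\xi)|=O(1)$, we can also guess a cube $\Delta$ of side $\eta$ containing $x(\xi)$. There are $L^{O(1)}\eta^{-10}$ guesses in all; $\eta$ is chosen below.

*Step 3: improving a basis.* Maintain a basis $y_1,\dots,y_{10}$ of linear forms such that $|dy_j|\le|dx|$ on $T_\xi S$. Initially $y=x$. The simple set
$$\Xi=\{\zeta\in S:\ x(\zeta)\in\Delta,\ \ |dy_j|\le|dx|\text{ on }T_\zeta S\text{ for all }j\}$$
contains $\xi$. Guess its component containing $\xi$, and compute a point $\xi_0$ of that component.

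A path of bounded complexity joins $\xi_0$ to $\xi$ in $\Xi$. Along it, each $x_j$ has $O(1)$ monotone pieces, so $\int|dx|=O(\eta)$. Thus
$$|y_j(\xi)-y_j(\xi_0)|=O(\eta)\qquad\text{for all }j.\tag{3}$$

Run the procedure on $\sigma\xi_0$ and add its output to the list. If the output is not $C_4$, the runs on $\sigma\xi_0$ and $\sigma\xi$ first diverge at some test $g$. This test belongs to $\Gamma(C_4)$ and satisfies $g(\sigma\xi_0)\,g(\sigma\xi)\le0$. Guess $g$ among the tests just evaluated. Also guess, among $O(L)$ possibilities, a power of two $h$ with
$$\kappa|g(\sigma\xi)|\le h\le2\kappa|g(\sigma\xi)|.$$
Write the linear part of $(g\circ\sigma)/h$ as $y^*=\sum_j\lambda_jy_j$. By (3),
$$\frac1{2\kappa}\le|y^*(\xi)-y^*(\xi_0)|\le O(\eta)\max_j|\lambda_j|.$$
So some $|\lambda_j|$ is at least $\eta^{-1/2}$, provided $\eta\ll\kappa^{-2}$. Discard guesses for which this fails. Replace $y_j$ by $y^*$ and repeat Step 3. The invariant is preserved, by (2).

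Each repetition multiplies $|\det y|$ by at least $\eta^{-1/2}$. This determinant starts at 1 or more and never exceeds $2^{O(L)}$. So the recursion has depth $O(L/\log(1/\eta))$, with $L^{O(1)}$ branches per level. The total time is
$$\eta^{-10}\,L^{O(1+L/\log(1/\eta))}.$$
Take $\log(1/\eta)$ to be a sufficiently large constant times $\sqrt{L\log L}$. ∎

## 5. The structure of good boxes

Triangulate each $U_\alpha$ compatibly with the following sets:

- the walls of its two cells;
- $M_\alpha$;
- the set $\{|P_1-P_2|=a\}$;
- the sign sets of $s_\alpha$ and of $v\cdot(P_1-P_2)$.

A closed 3-simplex of this triangulation is a *$u$-sheet*.

Let $J_\alpha$ consist of the 1-skeleton and the points where some sheet fails to be a $C^1$ manifold with boundary. Then $\dim J_\alpha\le1$. Indeed, Whitney's condition (b) holds along each 2-simplex outside a set of smaller dimension. Pawłucki's theorem [P] (see also [TV]) says that a subanalytic set satisfying this condition along a smooth singular locus of codimension one is locally a finite union of $C^1$ manifolds with that boundary. For a closed simplex, there is just one such manifold.

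Call a box $(\alpha,\beta)$ *bad* if one of the following holds, or holds with $u$ and $v$ exchanged.

- **(B1)** It contains a singular point.
- **(B2)** It meets $J_\alpha$.
- **(B3)** It contains one of the following sample points. We choose one point from each component of $S\cap W$, where $S$ is $M_\alpha$ or a closed simplex of $U_\alpha$, and $W$ is a wall of any cell for side 3 or 4.
- **(B4)** Lemma 8 lists it, with $S$ an open simplex of $U_\alpha$ of dimension 2 or 3, and with side 3 or side 4 as the unknown side.

By Lemmas 6 and 8, the bad boxes can be listed in time $n^3\Lambda$. All other boxes are *good*. From now on, assume that the random choices have succeeded.

**Lemma 9.** *Let $T$ be a $u$-sheet and $T'$ a $v$-sheet of a good box. Each component of $T\cap T'$ is a quadrilateral whose boundary arcs lie alternately in $\partial T$ and $\partial T'$, an annulus without corners, or a torus.*

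*Proof.* Put $Q=Q_3+Q_4-Q_1-Q_2$. Consider a point of the box on an open simplex of $U_\alpha$ of dimension 2 or 3. Since (B4) fails, the simplex has tangent vectors $z_3,z_4$ there with
$$Q_i(z_i)=1,\qquad \sum_{j\ne i}Q_j(z_i)<\tfrac19\qquad(i=3,4).$$
If $z=z_3+\lambda z_4$ with $|\lambda|\le1$, then
$$\sqrt{Q_3(z)}>\tfrac23>\sqrt{Q_1(z)+Q_2(z)}.$$
The same holds with 3 and 4 exchanged. So the tangent space contains a 2-plane on which $Q$ is positive definite. Likewise, the tangent space of a simplex of $U_\beta$ contains a negative definite 2-plane.

It follows that $T$, $T'$ and their boundaries meet transversally. Thus $T\cap T'$ is a compact orientable surface with corners. Its tangent plane meets the positive plane in the tangent space of $T$ in at least a line, and similarly the negative plane for $T'$. So $Q$ has signature $(1,1)$ on the surface. It is positive along $\partial T\cap T'$ and negative along $T\cap\partial T'$.

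The positive directions at each point form an interval. We can therefore choose a continuous positive line field that is tangent to the first kind of boundary. It is automatically transverse to the second kind.

Suppose a component has Euler characteristic $\chi$ and has $k$ non-closed boundary arcs of the second kind. Double it along its boundary of the second kind. The Poincaré–Hopf theorem gives $2\chi-k=0$. Hence it is a disc with $k=2$, or else $k=\chi=0$. ∎

Call the boundary arcs or circles in $\partial T$ *$u$-borders*, and those in $\partial T'$ *$v$-borders*.

### Traces

Intersect $\partial T'$ with the union of all $u$-sheets of $\alpha$. The result is a graph whose edges are $v$-borders; circles without vertices are allowed. A component of this graph is a *trace*. By (B2), it lies in one open 2-simplex of $\partial T'$. A trace, and each border in it, is *anchored* if the trace has a vertex on a wall of a cell of $\alpha$.

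Sending each border of a quadrilateral to the opposite border *transports* a trace across $T'$ to another trace. This is consistent at vertices, since each vertex is the end of a unique $u$-border in $T'$.

Transport is a graph isomorphism that preserves the simplex of $U_\alpha$ containing each vertex and edge. In particular, it preserves being anchored. The edges at a vertex belong to distinct sheets, so **any composition of transports is determined by the image of one vertex.**

If $T'$ lies in a wall, circles without vertices can also be transported across it. The other end of the annulus is again a $v$-border, because a closed $u$-border would trigger (B3).

### Tiles and strips

A *tile* is a component of $T\cap T'$ in a good box, where $T\subset M_\alpha$ and $T'\subset M_\beta$.

By Lemma 5 and (B2), $M_\beta$ is a smooth manifold with boundary at each point of a good box, and the point lies on at most one bounding wall of $\beta$. So exactly two sheets of $\{f_v=b\}$ meet along a 2-simplex of $M_\beta$. The second belongs to $\beta$ or to the pair across the wall.

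By Lemma 6(a), that neighboring pair is constant along a trace. If the neighboring box is good, the trace is also a trace on the second sheet, since locally both are cut out by the same surface. Therefore each border of a tile either lies in a bad box or is shared with exactly one other tile. Four tiles meet at each corner that lies in no bad box.

A *strip* is a maximal sequence of tiles obtained by always leaving through the border opposite the one of entry. There are three kinds:

- a *row* consists of quadrilaterals joined along $v$-borders, and has a fixed $u$-sheet;
- a *column* consists of quadrilaterals joined along $u$-borders, and has a fixed $v$-sheet;
- a *tube* consists of annuli.

The borders crossed by a strip are either all anchored or all unanchored. In a tube they are unanchored.

**Lemma 10.** *An unanchored $v$-border of a tile never lies in a V-wall of $\beta$. In total, at most $n^3\Lambda$ such borders lie in F-walls.*

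*Proof.* Let $S'\subset M_\beta$ be the open 2-simplex containing the border. The border is part of a closed $C^1$ curve $c\subset M_\alpha\cap S'$ that avoids all walls of $\alpha$. In particular, $p_1$ and $p_2$ are nonzero on $c$.

We use one formula. Under an infinitesimal rotation of the configuration about a line $\ell\subset\Pi$,
$$\dot f_\alpha=p_1r_1-p_2r_2,\tag{4}$$
where $r_i$ is the signed distance from $P_i$ to $\ell$, up to a common nonzero factor. This holds because $\dot u$ is parallel to $w$ and $\dot P_i=r_id_i/(w\cdot d_i)$.

*V-walls.* Suppose $S'$ lies in a V-wall $W$ of side 3, so that $P_3$ is a fixed vertex of $K$. By Lemma 5, $u\cdot(P_3-P_4)\ne0$ on $S'$.

Take a point of $c$ where the position of $P_4$ on its edge is extremal. There the vector $P_3-P_4$ has zero derivative along $c$. Its $v$- and $w$-coordinates are constant, so its nonzero $u$-coordinate also has zero derivative. Hence the tangent to $c$ is a rotation about the line $P_3P_4$.

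The points $P_1$ and $P_2$ lie weakly on opposite sides of this line. They do not both lie on it, since then one of them would equal $P_3$ and $c$ would meet a V-wall of $\alpha$. Now (4) and $\dot f_\alpha=0$ give
$$p_1p_2<0.\tag{5}$$

Transport $c$ through successive sheets of $W$ inside the box. It cannot return to its start, because it would then sweep out a whole component of $M_\alpha\cap W$, triggering (B3). So it arrives at a closed curve $c'$ in $W\cap W'$, where $W'$ is a bounding wall of side 4. The swept surface avoids the walls of $\alpha$, including the H-walls. Hence (5) holds on $c'$, whose trace is still unanchored. There are two cases.

- *$W'$ is an F-wall.* Then $u$ moves on a great circle, and the inequalities of side 3 confine it to a half-circle. At an extremum on $c'$, the tangent is a rotation about the line through $P_3$ parallel to $u$. This line supports $K\cap\Pi$ only at $P_3$, as the configuration is ordinary. So $r_1r_2>0$, contradicting (4) and (5).

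- *$W'$ is a V-wall.* Then $\Pi$ turns about the fixed line $P_3P_4$, and $w\cdot d_3>0$ prevents a full turn. At an extremum on $c'$, the tangent is a rotation of $(u,v)$ within $\Pi$. Thus $v\cdot(P_1-P_2)=0$, and so $|P_1-P_2|=a$. Keep rotating $(u,v)$ with $\Pi$ fixed. This path stays in $\{|P_1-P_2|=a\}$, which is part of the 3-skeleton of $U_\alpha$. While it is in the box, (B2) keeps it in the same open 2-simplex of $U_\beta$, and hence in the same trace. It must leave the box within a half-turn, so it reaches a wall of $\alpha$. The trace is therefore anchored, a contradiction.

*F-walls.* Fix $\alpha$ and an F-wall $W\subset\{u\cdot N=0\}$. Let $\pi(R,t)=R$. It maps $W$ into the torus $\{R:u\cdot N=0\}$.

We have $s_\beta\ne0$ on $S'$. Indeed, $d_3\times d_4$ is not parallel to $N$, since otherwise both edges would lie in the facet and $f_\beta$ would vanish on $W$. So $\{u\cdot N=s_\beta=0\}$ has dimension 2, and Lemma 5 applies.

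By $(*)$, $\pi$ is injective on $S'$. The curve $c$ bounds a disc in $S'$, which projects to a disc $\Omega_c$ in the torus. By $(*)$ and Lemma 6(a), each frame lies in $O(1)$ of these discs.

The set $\{u\cdot N=0,\ s_\alpha=0,\ f_\alpha=a\}$ is independent of $t$ and has dimension at most 1, by Lemma 5. It therefore projects to $O(1)$ frames. Set aside the $O(1)$ discs that contain one of these frames.

For each remaining curve $c$, transport it along $W$ in the direction that projects into $\Omega_c$, continuing from box to box while the boxes are good. Over $\Omega_c$ the slope $s_\alpha$ cannot vanish on the swept surface. By $(*)$, this surface projects injectively, so it can neither leave $\Omega_c$ nor return to $c$.

The transport therefore stops at a bad box. It stops at a closed curve that is a component of $M_\alpha\cap W\cap W'$, for a wall $W'$ of that box, and this curve projects into $\Omega_c$. Each bad box has $O(1)$ such curves, and each lies over $O(1)$ discs. Summing over the $O(n^3)$ choices of $\alpha$ and $W$ gives the bound. ∎

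**Lemma 11.** *Assume $A\cap B=\emptyset$. The points of a tile that lie over $A$ form a union of $u$-borders. Whether a border is one of them depends only on the 2-simplices of $u$-pairs that contain it. Such a border is high if $s_\beta<0$ and low if $s_\beta>0$, and it is never closed.*

We call these borders, and the $v$-borders over $B$, *exits*.

*Proof.* At a point of a tile, $R\in A$ exactly when $t$ maximizes $f_u(R,\cdot)$. Equivalently, the slopes of the one or two $u$-pairs containing the point are neither all positive nor all negative. These signs are constant on open simplices, and they are nonzero on the open sheets of $M_\alpha$, by Lemma 5. On such a border $s_\beta\ne0$, since $R\notin B$. Its sign tells on which side of $t$ the interval $I_v$ lies.

A closed border is unanchored, so it is not in a V-wall, by Lemma 10. If it lies over $A$, then $s_\alpha=0$ on it, so $v$ is orthogonal to $\nu=d_1\times d_2$. The constant $\nu\cdot(P_1-P_2)$ then equals $a\,(u\cdot\nu)$. Hence $R$ varies only by rotations about $\nu$. A half-turn about $\nu$ would reverse $w\cdot d_1$, so $R$ stays in a proper arc of that circle. By $(*)$, the closed border would inject into this arc, which is impossible. ∎

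## 6. Jumping along strips

Fix a numbering of the $v$-pairs.

**Lemma 12.** *Assume $A\cap B=\emptyset$. Suppose $n^3\Lambda$ boxes are marked, including every box that meets a bad box, and call their tiles marked. In total time $n^3\Lambda$, with high probability, we can follow every strip from each marked tile to the next marked tile. We can also report whether high or low exits are crossed on the way and, for rows, the least $v$-pair visited.*

*Proof.* Walk along unanchored strips tile by tile. Each box has $O(1)$ tiles, and Lemma 10 bounds the number of steps between boxes. It remains to treat anchored rows; columns are symmetric. For such a row, it suffices to follow one vertex of its trace that lies on a wall.

*Gates.* Let $W$ be a wall of a cell $C$ for side 1 or 2, and let $T'\subset M_\beta$ be a sheet. There are $O(n^3)$ choices of $W$ and $T'$. Triangulate $W\cap\partial T'$, and temporarily mark the boxes containing the vertices of this triangulation. Then remove from $W\cap\partial T'$ all marked boxes $(\alpha,\beta)$ with $C\in\alpha$.

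By transversality in good boxes, what remains is a union of open arcs, which we call *gates*. There are $n^3\Lambda$ gates in total, and they are found by sorting along the 1-simplices.

An *item* of a gate is a point of it that lies on a 2-simplex $S$ of some $U_\alpha$ with $C\in\alpha$. We do not list the items. Each $S$ contributes $O(1)$ items to a gate. These items, the two end items of a gate, and the neighbors of a given item can all be computed in time $\tilde O(1)$, using Lemma 6(a).

Define $\phi(x)$ by following the $u$-border from the item $x$ across $T'$ and passing to the adjacent sheet. Leave $\phi(x)$ undefined if the resulting point is not an item. Then $\phi$ is a partial injection, and each orbit stays in one 2-simplex $S$.

Neighboring items $x,y$ bound a $v$-border of a quadrilateral in $W\cap T'$, by Lemma 9. The opposite border joins the points to which they are carried. This gives the following property, for both $\phi$ and $\phi^{-1}$:

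> If $x,y$ are neighbors, and $\phi(x)$ is defined and is not an end item, then $\phi(y)$ is a neighbor of $\phi(x)$.

*Shortcuts.* Give each gate an independent random level, which is at least $j$ with probability $2^{-j}$. Let $\phi_j$ be the first-return map to the gates of level at least $j$.

From each end item of each gate, go backward to the previous item on a gate of level at least $j$, if there is one. Make that item a singleton interval of its gate. Do the same with the end items of these gates themselves. This cuts the gates of level at least $j$ into $n^3\Lambda$ intervals.

By the displayed property, the items of one interval travel side by side through the same gates. So $\phi_j$ is either undefined on the interval or maps it monotonically onto an interval. Store the target interval, the least $v$-pair visited, and whether an exit occurs. The last property is constant along a gate, by Lemma 11.

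To evaluate $\phi_j(x)$, locate the interval containing $x$. If $x$ is the $k$-th item from $S$ in that interval, its image is the $k$-th item from $S$ in the target interval, in the corresponding order. This takes time $\tilde O(1)$, and so does evaluating the inverse.

There are polynomially many items, and each orbit meets a gate $O(1)$ times. So, with high probability, an orbit of $\phi_{j-1}$ reaches level $j$, ends or closes up within $O(\log n)$ steps. Level $j$ is built by tracing the cuts of level $j-1$ backward, and then tracing the ends of the new intervals forward. There are $O(\log n)$ levels, and the total time is $n^3\Lambda$.

*Queries.* Climb and then descend the levels, as in a skip list. This finds the end of an orbit in time $\tilde O(1)$. The image of the vertex determines the transported trace, and hence the current tile of the row. The sign of $s_\alpha$ on the row's sheet tells whether the exits crossed are high or low.

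If the row has not yet reached a marked tile, proceed by single steps until the vertex is an item again, and resume. Each such step occurs at a trace vertex in a marked box. There are $n^3\Lambda$ of these, and each serves $O(1)$ rows. Finally, concatenate the results across the temporary marks. ∎

## 7. Proof of Theorem 1

The algorithm is as follows.

1. Apply Lemma 5. Run the translational algorithm of [HSY], and accept if $A\cap B\ne\emptyset$.
2. List the bad boxes. Mark every box that meets one of them.
3. Apply Lemma 12. For each closed row that has a marked tile, also mark the box on that row with the least $v$-pair.
4. Form a graph whose nodes are the components of $\Sigma_q$, for all marked boxes $q$. Join nodes that intersect. Apply Lemma 12 again, and join nodes that contain consecutive marked tiles of a strip.
5. Label a node *high* if one of the following holds:
   - it contains a point where both slopes are defined and at most 0;
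   - it contains a point where $\Pi$ supports $K$ from above along an edge;
   - a strip followed from it crosses a high exit.

   Define the label *low* symmetrically.
6. Accept if some component of the graph carries both labels.

**Running time.** Intersecting boxes are found by Lemma 6(c). The configurations that support $K$ along a given edge form a simple set of dimension 2, so Lemma 6(b) handles all edges in time $\tilde O(n^3)$. The total time is $n^3\Lambda$. Abort if this bound is exceeded, and choose the constants so that all failure probabilities sum to at most $1/n$.

**Soundness.** Every edge of the graph represents a connection in the free set $\Sigma$. Every label certifies a connection to a high or low configuration. So $K$ passes whenever the algorithm accepts.

**Completeness.** Suppose $K$ passes and $A\cap B=\emptyset$. Let $\Sigma_0$ be the component of $\Sigma$ containing the path of Proposition 4. Let $D$ be the union of the bad boxes.

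Consider two rows that share a $u$-border. They continue side by side through each corner outside $D$. Their common borders form a curve, which we call a *leaf*. There are two possibilities.

- The leaf reaches $D$. Then the rows have intersecting marked tiles.
- The leaf is closed and avoids $D$. We then call the rows *parallel*. Both rows are closed, and each of their tiles has a border on the leaf. They visit the same $v$-pairs, and every column that meets one meets the other.

*Claim 1: $\Sigma_0$ meets $D$.* Suppose not. By Lemma 11, $\Sigma_0$ contains a quadrilateral, so it consists of quadrilaterals. Any two of its rows are joined by a chain of parallel rows, so every column meets every row.

By Lemma 11, a leaf that contains an exit consists of exits. So some row has a $u$-border over $A$ in every tile, and some column has a $v$-border over $B$ in every tile. A common tile has a corner over $A\cap B$, a contradiction.

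*Claim 2: all nodes that meet $D\cap\Sigma_0$ lie in one component $G$ of the graph.* Cover $\Sigma_0$ by rows, tubes and the components of $\Sigma_q$ for bad $q$. Within each of these sets, the marked parts are joined in the graph.

Two of these sets that intersect either meet in $D$, or are rows sharing a border. So, unless they are parallel rows, both meet $D$ and their marked parts are joined.

It remains to consider a chain of parallel rows whose first and last members meet $D$. All its rows have the same least $v$-pair $\beta^*$. Step 3 marks the tiles with pair $\beta^*$ in the first and last rows. The column through such a tile of the first row meets the last row in another such tile. Step 4 joins them.

*Claim 3: $G$ carries both labels.* First suppose that $D\cap\Sigma_0$ contains a high point. All boxes containing this point are marked. If it is inner, the box that realizes the right derivatives gives a high label. Otherwise $\Pi$ supports $K$ from above. By upper semicontinuity, the section then has width at least $a$, so it contains an edge. Again a high label is assigned.

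Now suppose the high endpoint given by Proposition 4 lies outside $D$. By Lemma 11, it lies on a leaf of high exits. If this leaf reaches $D$, we are in the previous case.

Otherwise, a row along this leaf is joined, by a possibly empty chain of parallel rows, to a closed row that meets $D$. The column through a tile marked on that row in Step 3 crosses the leaf. Step 5 then gives $G$ a high label.

The low label is obtained symmetrically. Hence the algorithm accepts. ∎

## 8. Proof of Theorem 2

Let $c$ be a sufficiently small constant. Given $m$, let $\varepsilon$ be a power of two with $c/2\le m\varepsilon\le c$, and put $\delta=\varepsilon^{12}$. Let $K$ be the convex hull of the following points, for $0\le i\le m$:
$$
\begin{aligned}
E_i&=(i^2\delta^2,\ 0,\ i\delta), & F_i^{\pm}&=(\cos i\varepsilon^4,\ \sin i\varepsilon^4,\ \pm\varepsilon),\\
G_i&=(\tfrac12,\ -\varepsilon^3+i^2\delta^2,\ i\delta), & H_i&=G_0+(0,\ \cos i\varepsilon^2,\ \sin i\varepsilon^2).
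\end{aligned}
$$
It has $O(m)$ edges. Put $a=\cos(\varepsilon^4/4)$ and $b=\cos(\varepsilon^2/4)$.

Fix $0\le i,j,k,l<m$. We find a free placement that touches $K$ at exactly four points, interior to the edges
$$E_iE_{i+1},\qquad F_j^-F_j^+,\qquad G_kG_{k+1},\qquad H_lH_{l+1}.$$

*A two-parameter family.* Let $E$ and $G$ be the midpoints of the first and third edges. Let $H$ move from $H_l$ to the midpoint of $H_lH_{l+1}$. Let $\theta$ range over $[j\varepsilon^4,(j+\frac13)\varepsilon^4]$.

Take $\Pi$ to be the plane through $E$, $G$ and $H$. Take $u$ to be the normalized projection of $\nu=(\cos\theta,\sin\theta,0)$ onto $\Pi$. The plane has $x$-slope $O(m\varepsilon^5)$ and $y$-slope $O(m\varepsilon^2)$. Hence
$$\nu\cdot w=O(m\varepsilon^5),\qquad u=(1,0,0)+O(m\varepsilon^4).$$

*The contacts.* Consider the planes through the first two edges that are parallel to $v$, and the planes through the last two that are parallel to $u$. Their normals are, in order,
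$$(-1,\,O(m\varepsilon^4),\,O(m\delta)),\qquad \nu,\qquad (O(m\varepsilon^4),\,-1,\,O(m\delta)),\qquad (O(m\varepsilon^4),\,1,\,O(m\varepsilon^2)).$$
Each plane supports $K$ exactly along its edge. Within the edge's own family of points, this follows from strict convexity of the parabola or circle, and from the range of $\theta$. The other families lie at distance $\Omega(1)$ on the inner side, except for the third plane, where the distance is at least $\varepsilon^3-O(m\varepsilon^4)>0$. The plane $\Pi$ meets all four edges. So they carry the four extreme points of $K\cap\Pi$.

*The widths.* It follows that
$$f_u=\cos(\theta-j\varepsilon^4)+O(c^2\varepsilon^8),\qquad f_v=|H-G_0|+O(\varepsilon^6).$$
For every $H$, the function $f_u-a$ is positive at the first end of the range of $\theta$ and negative at the other. As $H$ moves, $|H-G_0|$ goes from $1$ to $\cos(\varepsilon^2/2)$. So for every $\theta$, the function $f_v-b$ is positive at the first end of the range of $H$ and negative at the other.

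The Poincaré–Miranda theorem now gives an interior point of the parameter rectangle with $f_u=a$ and $f_v=b$. The bounding rectangle of the section is the required window placement.

The $m^4$ choices of indices give distinct sets of contacts, and hence distinct faces of the free space. All the estimates remain valid when the sines and cosines are rounded to multiples of $\delta$. After scaling, the data are integers of $O(\log m)$ bits. ∎

## References

- **[BCR]** J. Bochnak, M. Coste, M.-F. Roy, *Real Algebraic Geometry*, Springer, 1998.
- **[BPR]** S. Basu, R. Pollack, M.-F. Roy, *Algorithms in Real Algebraic Geometry*, 2nd ed., Springer, 2006.
- **[HSY]** D. Halperin, M. Sharir, I. Yehuda, Throwing a sofa through the window, *Proc. 37th SoCG* (2021), 41:1–41:16; arXiv:2102.04262; journal version in *Discrete & Computational Geometry*.
- **[P]** W. Pawłucki, Quasi-regular boundary and Stokes' formula for a sub-analytic leaf, in *Seminar on Deformations*, Lecture Notes in Mathematics 1165, Springer, 1985.
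- **[TV]** D. Trotman, G. Valette, On the local geometry of definably stratified sets, arXiv:1701.05087.
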